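\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{table}{section}

\begin{document}
\title{Small multiple blocking sets in planes of non--square order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multiple blocking set, linear set, quasirandom group, Griesmer bound}
\subjclass[2020]{Primary: 51E21, Secondary: 05D40, 94B65}

\begin{abstract}
We show that the plane $\PG(2,q^{h})$, where $h\ge3$ is odd, contains
$t$ pairwise disjoint blocking sets of size $q^{h}+q^{h-1}+1$ as soon
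as $q^{h}\ge25^{t}$. Consequently, for every $t$, there is a $t$--fold
blocking set of the conjectured minimal size in all but finitely many
Desarguesian planes of non--prime order.
\end{abstract}
\maketitle

\section*{Introduction}

Let $B$ be a set of points of the projective plane $\PG(2,Q)$ over the
field with $Q$ elements. If every line meets $B$ in at least $t$
points, then $B$ is called a $t$--fold blocking set. The smallest size
$\tau_{t}(Q)$ of such a set governs the lengths of three--dimensional
linear codes. For $t\le Q$ it is at least $t(Q+1)$, and the excess over
this bound depends on the arithmetic of $Q$. If $Q>3$ is a prime and
$2\le t<Q/2$, the excess is at least $(Q+1)/2$ (\cite{Ball}). If $Q$ is
a square, the plane splits into Baer subplanes
(\cite[Ch.~4]{Hir}). The union of $t$ of them has $t(Q+\sqrt Q+1)$
points, which is optimal when $t\ge2$ is small compared with $Q$
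(\cite{BSS}).

Much less is known in the remaining planes. If $\FF_{q}$ is a proper
subfield of $\FF_{Q}$, the trace map yields a blocking set with
$Q+Q/q+1$ points. It is conjectured that for $t\ge2$
\[\tau_{t}(Q)=t\,(Q+Q/q+1),\]
where $\FF_{q}$ is the largest proper subfield and $q$ is large with
respect to $t$ (see \cite{Cs}). Small $t$--fold blocking sets obey
strong restrictions (\cite{BLSS}), but for non--square $Q$ already
their existence is a problem. Pairs of disjoint small blocking sets were
constructed in \cite{BHS} and \cite{DHSV}. Csajb\'ok, Kepes, Robin,
S\'ogor, Wang and Williams (\cite{Cs}) reached the conjectured size for
$t=3$, using three sets permuted by a cyclic shift of coordinates. As
far as we know the existence problem has remained open for $t\ge4$.

We solve it for all $t$: the conjectured size is attained whenever
$Q\ge25^{t}$, with no further condition on $q$. We also show that
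\emph{any} $t$ blocking sets with at most $\frac{21}{20}Q$ points, none
containing a line, can be made pairwise disjoint by projectivities when
$Q\ge25^{t}$. We do not prove the other half of the conjecture, the
lower bound for $\tau_{t}(Q)$.

No equations of the sets are written down. We estimate the probability
that two sets in random position are disjoint, mostly from the lengths
of their secants alone. Then we pass from two sets to $t$ sets using
the quasirandomness of $\SL_{3}(\FF_{Q})$ in the sense of Gowers
(\cite{Gow}).

\section{Blocking sets}

A \emph{blocking set} is a $1$--fold blocking set. The union of $t$
pairwise disjoint blocking sets is a $t$--fold blocking set. We write
\[F=\FF_{Q},\qquad N=Q^{2}+Q+1,\qquad G=\SL_{3}(F).\]
When $Q=q^{h}$, $h\ge2$, we put $K=\FF_{q}$ and denote by
$\Tr:F\to K$ the trace.

Let $U\subset F^{3}$ be a $K$--subspace of dimension $h+1$ and let
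$L(U)$ be the set of points spanned by its non--zero vectors. A line
corresponds to a $K$--subspace of dimension $2h$, and $(h+1)+2h>3h$.
Hence $L(U)$ is a blocking set, called \emph{linear} (\cite{Lun}).

\begin{defn}
The \emph{trace set} is $T=L(U_{0})$, where
\[U_{0}=\{(a_{1},a_{2},z)\;:\;a_{1},a_{2}\in K,\ z\in F,\ \Tr z=0\}.\]
Its \emph{vertex} is the point $(0:0:1)$.
\end{defn}

The trace set lies on $q+1$ lines through the vertex, indexed by
$(a_{1}:a_{2})\in\PP^{1}(K)$. Each of them contains the vertex and
exactly $Q/q$ further points of $T$. Therefore
\[|T|=Q+Q/q+1,\]
and every other line contains at most $q+1$ points of $T$.

\begin{defn}
For two sets of points $B,B'$ we denote by $\delta(B,B')$ the
proportion of the elements $g\in G$ such that $B\cap gB'=\emptyset$.
\end{defn}

\section{Secant table}

A \emph{secant} of a set is a line containing at least two of its
points. Let $\ell$ be a secant of $B$ and $\ell'$ a secant of $B'$. Put
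$n=|B\cap\ell|$, $n'=|B'\cap\ell'|$ and
\[
w(\ell,\ell')=n(n-1)n'(n'-1),\qquad
e(\ell,\ell')=\frac{(|B|-n)(|B'|-n')}{Q^{2}}+\frac{(n-2)(n'-2)}{Q-1}.
\]
The next estimate is a Bonferroni--type inequality of degree three
(cf.~\cite{GS}). The third moment of $|B\cap gB'|$ can be very large,
because of the rare event that two long secants coincide. For this
reason we allow some pairs of secants to be discarded.

\begin{prop}\label{p:moment}
For any set $\mathcal L$ of pairs $(\ell,\ell')$, where $\ell$ is a
secant of $B$ and $\ell'$ is a secant of $B'$, we have
\[
\delta(B,B')\ge1-\frac{|B||B'|}{N}
+\frac1{12N(N-1)}\sum_{(\ell,\ell')\in\mathcal L}
w(\ell,\ell')\bigl(5-e(\ell,\ell')\bigr).
\]
\end{prop}

\begin{proof}
Choose $g\in G$ uniformly at random and put $X=|B\cap gB'|$. Call a
quadruple $(x,y,x',y')$ admissible if $x\ne y$ are points of $B$,
$x'\ne y'$ are points of $B'$, and the pair of lines $(xy,x'y')$
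belongs to $\mathcal L$. A pair $(\ell,\ell')\in\mathcal L$ carries
$w(\ell,\ell')$ admissible quadruples. Let $Y$ be the number of
admissible quadruples with $gx'=x$ and $gy'=y$, so that
$0\le Y\le X(X-1)$. We claim that
\begin{equation}\label{e:point}
\mathbf 1_{X=0}\ \ge\ 1-X+\tfrac1{12}Y(7-X).
\end{equation}
For $X>7$ the right hand side is negative. For $X\le7$ it is at most
\[
1-X+\tfrac1{12}X(X-1)(7-X)=-\tfrac1{12}(X-1)(X-3)(X-4),
\]
which equals $1$ for $X=0$ and is non--positive for all integers
$X\ge1$.

The group $G$ is transitive on ordered pairs of distinct points. Hence
the mean of $X$ is $|B||B'|/N$, and for a fixed admissible quadruple
the event $gx'=x$, $gy'=y$ has probability $1/(N(N-1))$. The pointwise
stabilizer in $G$ of two points is transitive on the remaining $Q-1$
points of their line, and on the $Q^{2}$ points off this line. So,
conditionally on the above event, the mean of $X$ is $2+e(xy,x'y')$.
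The proposition follows by taking the mean of \eqref{e:point}.
\end{proof}

\begin{prop}\label{p:trace}
If $Q=q^{h}\ge625$, $q\ge4$ and $h\ge3$, then
$\delta(T,T)>\frac1{22}$.
\end{prop}

\begin{proof}
Put $m=1+1/q$, so that $|T|=mQ+1$. Call the $q+1$ secants through the
vertex long and the other secants short. The number of ordered pairs of
distinct points of $T$ spanning a short secant is
$(q+1)q(Q/q)^{2}=mQ^{2}$. For long secants this number is
$(q+1)(Q/q+1)(Q/q)\ge mQ^{2}/q$.

A short secant contains at most $q+1$ points of $T$ and misses at most
$mQ$ of them, while a long one misses exactly $Q$. Moreover
\[
\frac{(q-1)^{2}}{Q-1}\le\frac{q-1}{q^{2}+q+1}\le\frac1{q+2}\le\frac16,
\qquad
\frac{(q-1)(Q/q-1)}{Q-1}\le1-\frac1q .
\]
This gives the bounds in table~\ref{tab:sec}.

\begin{table}[ht]
\[
\def\arraystretch{1.4}
\begin{array}{|c|c|c|}
\hline
(\ell,\ell')&\sum w(\ell,\ell')&e(\ell,\ell')\\
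\hline
\text{both short}&m^{2}Q^{4}&\le m^{2}+\frac16\\
\hline
\text{one short, one long}&\ge2(m-1)m^{2}Q^{4}&\le2\\
\hline
\end{array}
\]
\caption{Pairs of secants of the trace set}
\label{tab:sec}
\end{table}

Let $\mathcal L$ consist of all the pairs in the table. We have
$|T|^{2}/N\le m^{2}+1/Q$ and $Q^{4}/(N(N-1))\ge1-2/Q$, so
Proposition~\ref{p:moment} yields
\[
\delta(T,T)\ge1-m^{2}-\frac1Q+\Bigl(1-\frac2Q\Bigr)\phi(m),\qquad
\phi(m)=\frac{m^{2}}{12}\Bigl(6m-m^{2}-\frac76\Bigr).
\]
On the interval $1\le m\le\frac54$ we have $0<\phi(m)<1$. The function
$1-m^{2}+\phi(m)$ has there the negative derivative
$\frac m{12}\bigl(18m-4m^{2}-\frac{79}3\bigr)$, and its value at
$m=\frac54$ is $\frac{541}{9216}$. Consequently
$\delta(T,T)\ge\frac{541}{9216}-\frac3{625}>\frac1{22}$.
\end{proof}

For smaller sets no information on the structure is needed.

\begin{prop}\label{p:general}
Let $B$ and $B'$ be blocking sets in $\PG(2,Q)$, $Q\ge625$, which
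contain no line and have at most $\frac{21}{20}Q$ points each. Then
$\delta(B,B')>\frac1{22}$.
\end{prop}

\begin{proof}
Put $b=|B|=Q+c$, where $1\le c\le Q/20$. Any line contains a point
outside $B$, and the other $Q$ lines through that point meet $B$. So no
line contains more than $c$ points of $B$.

This time call a secant long if it contains more than $\sqrt{2b}$
points of $B$, and short otherwise. Let $k$ be the number of long
secants, let $d(x)$ be the number of those passing through $x\in B$,
and put $I=\sum d(x)$. Then $k\le I/\sqrt{2b}$ and
$\sum d(x)(d(x)-1)\le k^{2}$. By the Cauchy--Schwarz inequality
\[I^{2}\le b\,(I+k^{2})\le bI+\tfrac12I^{2},\]
that is $I\le2b$. The number of ordered pairs of distinct points of $B$
spanning a short secant is therefore at least
\[
b(b-1)-2b(c-1)=Q^{2}+Q+c-c^{2}\ge\tfrac{399}{400}N .
\]
The same holds for $B'$.

Put $\beta=\frac{21}{20}$ and let $\mathcal L$ be the set of pairs of
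short secants. For such a pair
\[
e(\ell,\ell')\le\beta^{2}+\frac{(\sqrt{2\beta Q}-2)^{2}}{Q-1}
\le\beta^{2}+2\beta<5 .
\]
By Proposition~\ref{p:moment}
\[
\delta(B,B')\ge1-\beta^{2}
+\Bigl(\frac{399}{400}\Bigr)^{2}\,\frac{5-\beta^{2}-2\beta}{12}
>0.0465>\frac1{22}.\qedhere
\]
\end{proof}

\section{Special fields}

For $q=2$ and $q=3$ the trace set is too large for the above estimate.
Instead we project from the two vertices, which leaves only $(q+1)^{2}$
candidates for a common point.

\begin{prop}\label{p:special}
If $Q=q^{h}\ge625$, $q\in\{2,3\}$ and $h$ is odd, then
$\delta(T,T)>\frac1{22}$.
\end{prop}

\begin{proof}
Here $Q\ge2048$ for $q=2$ and $Q\ge2187$ for $q=3$. As $3\nmid Q-1$,
the group $G$ maps isomorphically onto $\PGL_{3}(F)$. Hence
$\delta(T,T)$ is the probability that $gT\cap g'T=\emptyset$, where
$g,g'\in\GL_{3}(F)$ are independent and uniform.

With probability $1-1/N$ the vertices of $gT$ and $g'T$ are distinct.
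Condition on their positions and choose coordinates in the target in
which they are $(0:1:0)$ and $(1:0:0)$. For $a,b\in F^{2}$ and $z\in F$
we then have
\[
g(a,z)=\bigl(\xi(a),\ \eta(a)+cz,\ \zeta(a)\bigr),\qquad
g'(b,z)=\bigl(\eta'(b)+c'z,\ \xi'(b),\ \zeta'(b)\bigr).
\]
Here $(\xi,\zeta)$ and $(\xi',\zeta')$ are bases of the dual of
$F^{2}$, $\eta$ and $\eta'$ are linear forms, $c,c'\in F^{*}$, and
these six data are independent and uniform. Put $\alpha=1/c$ and
$\lambda(a)=-\Tr(\eta(a)/c)$ for $a\in K^{2}$. Then
\[
gU_{0}=\{(\xi(a),y,\zeta(a))\;:\;a\in K^{2},\ y\in F,\
\Tr(\alpha y)+\lambda(a)=0\}.
\]
The pair $(\alpha,\lambda)$ is uniform in
$F^{*}\times\operatorname{Hom}_{K}(K^{2},K)$ and independent of
$(\xi,\zeta)$. We define $(\alpha',\lambda')$ in the same way.

Let $\theta,\theta'\in\PP^{1}(F)$ be the zeros of $\zeta$ and $\zeta'$.
They are independent and uniform. If $\theta'\notin\PP^{1}(K)$, then
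$\theta'$ has degree at least $3$ over $K$, because $h$ is odd. In
particular it is not a root of a non--zero polynomial over $K$ of
degree less than $q$. We shall assume that
\begin{itemize}
\item $\theta'\notin\PP^{1}(K)$,
\item $\theta\ne(A_{1}(\theta'):A_{2}(\theta'))$ for all polynomials
$A_{1},A_{2}$ over $K$ of degree less than $q$, not both zero.
\end{itemize}
The second condition excludes at most $(q^{2q}-1)/(q-1)$ values of
$\theta$, among them all the points of $\PP^{1}(K)$. So the probability
that the vertices are distinct and both conditions hold is at least
\begin{equation}\label{e:generic}
1-\tfrac{1+3+15}{2048}>0.99\quad(q=2),\qquad
1-\tfrac{1+4+364}{2187}>0.83\quad(q=3).
\end{equation}
Clearing denominators, we see that under these conditions the $2q$
elements
\begin{equation}\label{e:indep}
\frac1{s-\theta'},\quad\frac{\theta}{s-\theta'}\qquad(s\in K)
\end{equation}
are linearly independent over $K$.

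Fix $\xi,\zeta,\xi',\zeta'$ as above. Let
$R=\{(s,1):s\in K\}\cup\{(1,0)\}$, and for $a,b\in R$ put
$x_{a}=\xi(a)/\zeta(a)$ and $y_{b}=\xi'(b)/\zeta'(b)$. Define
$K$--linear forms on $K^{2}$ by
\[
L_{b}(u)=\Tr\bigl(\alpha y_{b}\zeta(u)\bigr)+\lambda(u),\qquad
L'_{a}(u)=\Tr\bigl(\alpha'x_{a}\zeta'(u)\bigr)+\lambda'(u).
\]
Each of the sets $gT$, $g'T$ meets the line joining the vertices only
in its own vertex. So every common point is of the form
$(x_{a}:y_{b}:1)$, where
\begin{equation}\label{e:common}
L_{b}(a)=L'_{a}(b)=0,\qquad a,b\in R .
\end{equation}
It remains to bound from below the probability that \eqref{e:common}
has no solution.

If we allowed $\alpha=0$, all the forms $L_{b}=\lambda$ would have a
common zero $a\in R$, and a zero $b\in R$ of $L'_{a}$ would complete a
solution. The same applies to $\alpha'=0$. Thus letting $\alpha$ and
$\alpha'$ be uniform in the whole of $F$ can only decrease our
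probability, and we do so. For $b=(s,1)$ we have
\[
L_{b}(u)-L_{(1,0)}(u)
=\Tr\Bigl(\alpha\gamma\,\frac{u_{1}-\theta u_{2}}{s-\theta'}\Bigr)
\]
with a constant $\gamma\in F^{*}$. By the independence of the elements
\eqref{e:indep}, the $K$--linear map
$(\alpha,\lambda)\mapsto(L_{b})_{b\in R}$ is onto
$\operatorname{Hom}_{K}(K^{2},K)^{R}$.

The same conclusion for $(L'_{a})_{a\in R}$ requires the two conditions
above with $\theta$ and $\theta'$ interchanged, and we impose these as
well. By the count leading to \eqref{e:generic}, the vertices are
distinct and all the conditions hold with probability at least
\begin{equation}\label{e:both}
1-\tfrac{1+2(3+15)}{2048}>0.98\quad(q=2),\qquad
1-\tfrac{1+2(4+364)}{2187}>0.66\quad(q=3).
\end{equation}
Now the $2n$ forms $L_{b}$, $L'_{a}$, where $n=q+1$, are independent,
and each is uniform in a set of $q^{2}$ forms.

We count only the outcomes in which every $L'_{a}$ is non--zero, with
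unique zero $f(a)\in R$, and the map $f:R\to R$ takes at least $n-1$
values. There are $n!\bigl(1+\binom n2\bigr)$ such maps, and each comes
from $(q-1)^{n}$ choices of the forms $L'_{a}$. The system
\eqref{e:common} has no solution iff every $L_{b}$ vanishes nowhere on
$f^{-1}(b)$. This leaves $q^{2}$, $q(q-1)$ or $(q-1)^{2}$ choices of
$L_{b}$, according as $f^{-1}(b)$ has $0$, $1$ or $2$ elements. For
each of our maps $f$ the product of these numbers is $(q(q-1))^{n}$.
So there is no solution with probability at least
\[
n!\Bigl(1+\binom n2\Bigr)\frac{(q-1)^{2n}}{q^{3n}}.
\]
This number equals $\frac3{64}$ for $q=2$ and
$\frac{43008}{531441}>0.08$ for $q=3$. In view of \eqref{e:both} it
suffices to note that $0.98\cdot\frac3{64}>0.0459>\frac1{22}$ and
$0.66\cdot0.08>\frac1{22}$.
\end{proof}

\section{Projectivities, mixing}

By the density of a subset of $G$ we mean its size divided by $|G|$.
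The following fact is a case of the mixing inequality for quasirandom
groups (\cite{Gow}, \cite{BNP}). We include the proof in order to fix
the constants.

\begin{prop}\label{p:mix}
Let $A,Y\subset G$ have densities $\delta\ge\frac1{22}$ and $\beta>0$.
Then the set of all $x\in G$ with $|xA\cap Y|<\frac1{25}|Y|$ has
density at most
\[\frac{1600}{(Q^{2}-1)\beta}.\]
\end{prop}

\begin{proof}
First, a non--trivial complex representation of $G$ has dimension at
least $Q^{2}-1$. Indeed, let $E\cong F^{2}$ be the group of maps
$(x,y,z)\mapsto(x+uz,y+vz,z)$. Its conjugates generate $G$, so some
non--trivial character of $E$ occurs in the representation. The
subgroup $\SL_{2}(F)$ normalizes $E$ and permutes its $Q^{2}-1$
non--trivial characters transitively, so all of them occur.

Consider the operator
\[(Mu)(x)=\frac1{|G|}\sum_{a\in A}u(xa)\]
on $L^{2}(G)$, with the uniform probability measure. It commutes with
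left translations and preserves the space of functions of mean zero.
The trace of $M^{*}M$ is the sum of the squares of the matrix entries
of $M$, which is $\delta$. Every eigenspace of $M^{*}M$ in the space of
functions of mean zero is a non--trivial representation of $G$. Hence
the corresponding eigenvalue is at most $\delta/(Q^{2}-1)$.

It follows that the function $(M\mathbf 1_{Y})(x)=|xA\cap Y|/|G|$ has
mean $\delta\beta$ and variance at most $\delta\beta/(Q^{2}-1)$. By
Chebyshev's inequality it is smaller than $\beta/25$ on a set of
density at most
\[
\frac{\delta}{(\delta-\frac1{25})^{2}}\cdot\frac1{(Q^{2}-1)\beta}.
\]
The first factor decreases with $\delta$, and for $\delta=\frac1{22}$
it equals $\frac{302500}{198}<1600$.
\end{proof}

\section{Algorithm}

We now place the sets one at a time, as in the usual embedding argument
for pseudo--random graphs (cf.~\cite{KS}).

\begin{prop}\label{p:pack}
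Let $t\ge2$ and $Q\ge25^{t}$. Let $B_{1},\dots,B_{t}$ be sets of points
of $\PG(2,Q)$ such that $\delta(B_{i},B_{j})\ge\frac1{22}$ for all
$i<j$. Then there exist $g_{1},\dots,g_{t}\in G$ such that the sets
$g_{i}B_{i}$ are pairwise disjoint.
\end{prop}

\begin{proof}
Put $A_{ij}=\{g\in G:B_{i}\cap gB_{j}=\emptyset\}$. The sets
$g_{i}B_{i}$ and $g_{j}B_{j}$ are disjoint iff $g_{j}\in g_{i}A_{ij}$.
Suppose that $g_{1},\dots,g_{k}$ have been chosen so that
\begin{itemize}
\item the sets $g_{1}B_{1},\dots,g_{k}B_{k}$ are pairwise disjoint,
\item for every $j>k$ the set $Y_{j}=\bigcap_{i\le k}g_{i}A_{ij}$ has
density at least $25^{-k}$.
\end{itemize}
For $k=0$ this holds with $Y_{j}=G$. If $k=t-1$, any element of $Y_{t}$
can serve as $g_{t}$.

Let $k\le t-2$. Call $x\in G$ bad if
$|xA_{k+1,j}\cap Y_{j}|<\frac1{25}|Y_{j}|$ for some $j>k+1$. We have
$t-k-1\le625^{t-k-2}$, so by Proposition~\ref{p:mix} the bad elements
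have density at most
\[
(t-k-1)\,\frac{1600\cdot25^{k}}{Q^{2}-1}
\le\frac{1600\cdot25^{2t-4}}{25^{2t}-1}\cdot25^{-k}<25^{-k}.
\]
Hence $Y_{k+1}$ contains an element which is not bad. Taking it as
$g_{k+1}$ we get both conditions for $k+1$.
\end{proof}

\section{Results}

\subsection{Disjoint blocking sets}

\begin{theorem}\label{t:main}
Let $q$ be a prime power, let $h\ge3$ be odd and let $t\ge2$. If
$q^{h}\ge25^{t}$, then $\PG(2,q^{h})$ contains $t$ pairwise disjoint
blocking sets of size $q^{h}+q^{h-1}+1$.
\end{theorem}

\begin{proof}
We have $\delta(T,T)>\frac1{22}$ by Proposition~\ref{p:trace} if
$q\ge4$, and by Proposition~\ref{p:special} if $q\le3$. Apply
Proposition~\ref{p:pack} with $B_{1}=\dots=B_{t}=T$.
\end{proof}

For instance, there are four disjoint trace sets in $\PG(2,q^{3})$ for
every $q\ge79$, and in $\PG(2,2^{h})$ for every odd $h\ge19$.

\begin{theorem}\label{t:any}
Let $t\ge2$ and $Q\ge25^{t}$. Let $B_{1},\dots,B_{t}$ be blocking sets
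in $\PG(2,Q)$ with at most $\frac{21}{20}Q$ points each. They can be
made pairwise disjoint by projectivities iff none of them contains a
line.
\end{theorem}

\begin{proof}
A set containing a line meets every blocking set. The converse follows
from Propositions~\ref{p:general} and~\ref{p:pack}.
\end{proof}

A linear blocking set $L(U)$ has at most $(q^{h+1}-1)/(q-1)$ points,
so the condition on the size holds for all of them once $q\ge23$. In
one residue class of exponents we get many more disjoint sets, at the
price of a slightly larger size. The construction extends the classical
one for Baer subplanes, which is the case $h=2$.

\begin{theorem}\label{t:singer}
If $h\equiv2\pmod3$, then $\PG(2,q^{h})$ contains more than
$(q-1)^{2}$ pairwise disjoint blocking sets, each with at most
$(q^{h+1}-1)/(q-1)$ points.
\end{theorem}

\begin{proof}
Identify $F^{3}$ with the field $\FF_{Q^{3}}$. The points of the plane
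form the group $Z=\FF_{Q^{3}}^{*}/F^{*}$ of order $N$, which acts on
itself by projectivities. Let $U\subset\FF_{Q^{3}}$ be an
$\FF_{q^{3}}$--subspace of dimension $(h+1)/3$ and put $B=L(U)$. This
is a blocking set with $|B|\le(q^{h+1}-1)/(q-1)<qQ/(q-1)$.

Since $\FF_{q^{3}}\cap F=K$, the image $H$ of $\FF_{q^{3}}^{*}$ in $Z$
has order $q^{2}+q+1$. The set $B$ is a union of cosets of $H$, so
$|BB^{-1}|\le|B|^{2}/|H|$. Take a maximal family $z_{1}B,\dots,z_{s}B$
of pairwise disjoint translates. By maximality the sets $z_{i}BB^{-1}$
cover $Z$, and therefore $s\ge N|H|/|B|^{2}>(q-1)^{2}$.
\end{proof}

\subsection{Applications}

We first record the existence half of the conjecture from the
introduction.

\begin{cor}\label{c:tau}
Let $Q$ be a prime power which is not a prime, and let $\FF_{q}$ be the
largest proper subfield of $\FF_{Q}$. If $t\ge2$ and $Q\ge25^{t}$, then
$\PG(2,Q)$ contains a $t$--fold blocking set of size $t(Q+Q/q+1)$.
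\end{cor}

\begin{proof}
If $Q=q^{2}$, take $t$ of the $q^{2}-q+1$ Baer subplanes in a partition
of the plane (\cite[Ch.~4]{Hir}). Otherwise $Q=q^{h}$ with $h$ an odd
prime, and Theorem~\ref{t:main} applies.
\end{proof}

Let $Q$ be an odd power of a prime $p>3$. Blokhuis, Storme and
Sz\H{o}nyi (\cite{BSS}) proved that $\tau_{t}(Q)\ge t(Q+1)+Q^{2/3}$ for
$2\le t<(Q-Q^{2/3})/2$. Together with Corollary~\ref{c:tau} this gives,
for every fixed $t$, the order of magnitude of the excess in planes of
order $p^{3}$.

\begin{cor}
If $p$ is a prime, $t\ge2$ and $p^{3}\ge25^{t}$, then
\[p^{2}\le\tau_{t}(p^{3})-t(p^{3}+1)\le tp^{2}.\]
\end{cor}

By the Griesmer bound, a linear code over $\FF_{Q}$ of dimension $3$
and minimum distance $d$ has length at least
$d+\lceil d/Q\rceil+\lceil d/Q^{2}\rceil$.

\begin{cor}
In the situation of Corollary~\ref{c:tau} assume that $t<q$. Then the
Griesmer bound for three--dimensional codes over $\FF_{Q}$ is attained
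for every $d$ with
\[Q^{2}-(t+1)Q<d\le Q^{2}-tQ-tQ/q .\]
\end{cor}

\begin{proof}
Put $c=Q^{2}-tQ-d$, so that $tQ/q\le c<Q$. Adding arbitrary points to
the set from Corollary~\ref{c:tau} we get a $t$--fold blocking set of
size $t(Q+1)+c$. Its complement has $n=d+Q+1-t$ points, and at most
$Q+1-t$ of them lie on a line. Taken as the columns of a generator
matrix, they define a code of length $n$, dimension $3$ and minimum
distance at least $d$. Since $\lceil d/Q\rceil=Q-t$ and
$\lceil d/Q^{2}\rceil=1$, the number $n$ equals the Griesmer bound for
$d$, and so the minimum distance is exactly $d$.
\end{proof}

\end{document}
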